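\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bW}{\mathbf W}
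\newcommand{\bB}{\mathbf B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\nn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}
\allowdisplaybreaks

\begin{document}

\title{\bf Large deviations for particle systems of mean-field backward stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove a large deviation principle, as the number of particles tends to infinity, for systems of backward stochastic Volterra integral equations that interact through the empirical measure of both $Y$ and $Z$. The generator may be Lipschitz or quadratic in $Z$. For the component $Y$, the data need only be measurable in the Brownian path. The rate function is a relative entropy, evaluated along the diagonal of a family of mean-field equations restarted at every instant. For the component $Z$ there is a threshold. The principle holds if the data have a modulus of continuity $\varpi$ in the path with $\int_0^1\varpi(x)x^{-3/2}dx<\infty$, and this test is exact among regular moduli. For data that are H\"older continuous of order $1/2$, the probability that half of the particles have an arbitrarily large $Z$ need not even be exponentially small. The results appear to be new already for Lipschitz backward stochastic differential equations.

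\medskip
\noindent{\bf Key words:} Backward stochastic Volterra integral equation; mean-field; particle system; large deviations; quadratic growth

\medskip
\noindent{\bf AMS subject classifications.} 60F10; 60H20; 60H10; 60K35

\section{Introduction}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with $\omega(0)=0$, equipped with the uniform norm, the Wiener measure $P$, the canonical process $W$ and its augmented filtration $(\sF_t)$. Backward stochastic differential equations (BSDEs, for short) on this space were solved by Pardoux and Peng \cite{PP} for Lipschitz generators and by Kobylanski \cite{Ko} for quadratic ones. Recursive utilities and risk measures whose data depend on the date of evaluation lead to backward stochastic Volterra integral equations (BSVIEs, for short); see Lin \cite{Lin}, Yong \cite{Yo}, and Wang, Sun and Yong \cite{WSY}.

Hao, Hu and Wen \cite{HHW} recently introduced interacting systems of BSVIEs. Given independent Brownian motions $W^1,\dots,W^N$, we write such a system as
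\begin{equation}\label{PS}
\begin{aligned}
Y^{N,i}(t)={}&\psi(t,W^i)+\int_t^Tg\big(t,s,W^i,Y^{N,i}(s),Z^{N,i,i}(t,s),m^N(t,s)\big)ds\\
&-\sum_{j=1}^N\int_t^TZ^{N,i,j}(t,s)dW^j(s),\qquad
m^N(t,s)=\frac1N\sum_{j=1}^N\delta_{(Y^{N,j}(s),Z^{N,j,j}(t,s))},
\end{aligned}
\end{equation}
with $Y^{N,i}$ valued in $\R^n$. Its limit is the mean-field BSVIE
\begin{equation}\label{MF}
Y(t)=\psi(t,W)+\int_t^Tg\big(t,s,W,Y(s),Z(t,s),P\circ(Y(s),Z(t,s))^{-1}\big)ds-\int_t^TZ(t,s)dW(s).
\end{equation}
If $\psi$ and $g$ do not depend on $t$, these equations are BSDEs.

Much is known about the typical behavior of backward particles. Buckdahn, Djehiche, Li and Peng \cite{BDLP} proved a law of large numbers and a central limit theorem for a related approximation of mean-field BSDEs. Lauri\`ere and Tangpi \cite{LT} obtained rates of convergence, together with concentration inequalities for the empirical measure of $Y$, for Lipschitz generators independent of the law of $Z$. Rates for quadratic BSDEs and for BSVIEs are given in \cite{HHTW} and \cite{HHW}. Gao, Hu and Wen \cite{GHW} found sharp rates for Markovian systems with a smooth decoupling field.

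For forward particles, the limit theory also includes a large deviation principle (LDP), which gives the exact exponential cost of rare collective events; see Tanaka \cite{Ta}, Dawson and G\"artner \cite{DG}, and Budhiraja, Dupuis and Fischer \cite{BDF}. To our knowledge, no such principle is available for backward particles. The known LDPs for BSDEs, such as \cite{SWY}, concern one equation with small noise. The closest result is that of Delarue, Lacker and Ramanan \cite{DLR} on the forward states of an $N$-player game, which assumes a classical solution of the master equation with bounded derivatives.

The goal of this paper is to establish the LDP for \eqref{PS}. There is a basic difference from the forward case. Suppose that the empirical measure $\lambda^N=\frac1N\sum_i\delta_{W^i}$ turns out to be close to some $Q\ne P$. For forward particles one then solves the mean-field equation with $Q$ in place of $P$. Here this gives the wrong answer (Example \ref{ex}). At time $r$ a backward particle has seen only the past of the deviation, and it evaluates the future as if the deviation were about to stop. It therefore uses the measure $Q^r$ that agrees with $Q$ up to time $r$ and is Brownian afterwards. Let $(Y^r,Z^r)$ solve \eqref{MF} after time $r$, with the law computed under $Q^r$. We show that the particles follow the diagonal
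\[
Y^Q(t)=Y^t(t),\qquad Z^Q(t,s)=Z^s(t,s).
\]
The second formula is only formal, because each $Z^r(t,\cdot)$ is defined up to a null set. The same obstacle is familiar from BSVIEs containing $Z(s,s)$; see \cite{HP}. The main results are as follows.
\begin{enumerate}
\item[(i)] The empirical measure of $(W^i,Y^{N,i})$ satisfies the LDP, and the cost of $Q\circ(W,Y^Q)^{-1}$ is the relative entropy of $Q$ (Theorem \ref{thY}). The generator may be quadratic in $Z$ and depend on the law of $Z$ at the same time. No smallness, Markov structure, differentiability or continuity in the path is assumed.
\item[(ii)] The LDP extends to $(W^i,Y^{N,i},Z^{N,i,i})$ if the data have a modulus of continuity $\varpi$ in the path with $\int_0^1\varpi(x)x^{-3/2}dx<\infty$ (Theorem \ref{thZ}).
\item[(iii)] For every regular modulus that violates this condition, the LDP for $Z$ fails for some bounded data with a Lipschitz generator (Theorem \ref{thC}).
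\end{enumerate}

Several ingredients are borrowed. We parameterize BSVIEs by $t$ as in \cite{Yo,WSY,HHW} and use synchronous coupling as in \cite{Sz,LT}. The derivation of an LDP from Sanov's theorem for the noise goes back to \cite{Ta}. The family $Y^r$ is a nonsmooth, path-dependent counterpart of the master field, which is compared with particle systems in \cite{CDLL,DLR,LT,GHW}. In place of It\^o's formula for that field, we use a conditional coupling estimate for $Y$ and a dyadic removal of F\"ollmer's drift \cite{Fo} for $Z$.

Section 2 collects the preliminaries. Section 3 constructs the restarted equations and $Y^Q$. Section 4 contains the main results. Three supporting proofs are given in Section 5, and Section 6 concludes.

\section{Preliminaries}

\subsection{Useful spaces}

The particle system lives on $\Omega^N$, with $\PP=P^{\otimes N}$ and $\bW=(W^1,\dots,W^N)$. On the filtered space under consideration, $\E_u$ is the conditional expectation at time $u$, and
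\[
\|\eta\|_{p,u}=(\E_u|\eta|^p)^{1/p}.
\]
We write $Q[f]=\int f\,dQ$. The set $\cP_q(S)$ of probability measures with finite $q$-th moment on a Polish metric space $S$ carries the Wasserstein distance $\cW_q$.

Put $h_j=2^{-j}T$, $D_j=\{kh_j:0\le k\le 2^j\}$ and $D=\bigcup_jD_j$. Let $[u]_j$ be the largest point of $D_j$ not exceeding $u$. With the measure $\pi(dt)=dt+\delta_0(dt)$ on $[0,T]$, set
\[
\XX=\R^n\times\R^{n\times d},\qquad \YY=L^2\big(\pi;C([0,T];\R^n)\big),\qquad \ZZ=L^2\big(\pi\otimes ds;\R^{n\times d}\big).
\]
The atom of $\pi$ serves to recover the uniform topology for BSDEs. For a function $a\ge0$ on $[0,T]$ we write
\[
\hat a(t)=a(t)+\int_0^Ta(s)ds.
\]
The map $a\mapsto\hat a$ is bounded on $L^2(\pi)$. Processes that depend on a parameter are always taken in jointly measurable versions \cite{SY}.

Let $q\in[1,2]$ and $K,\eta>0$. Partition $\XX$ into the set $\{|x|>K\}$ and finitely many Borel sets of diameter at most $\eta$. Moving the first set to $0$ and each other cell to one of its points gives
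\begin{equation}\label{part}
\cW_q^q(m,m')\le C\Big(\eta^q+K^q\sum_O|m(O)-m'(O)|+(m+m')\big[|x|^q\one_{\{|x|>K\}}\big]\Big),
\end{equation}
where $O$ runs over the cells and $C$ is universal.

\subsection{BMO martingales}

Let $\bB$ be a Brownian motion of any dimension. For a progressively measurable process $b$, put $\|b\|_{\BMO}^2=\sup_u\|\E_u\int_u^T|b|^2ds\|_\infty$. By right continuity, allowing stopping times gives the same value. We use the energy and reverse H\"older inequalities from \cite{Ka}. The following estimate is of a standard type (see \cite{DT}), and its proof is recalled in the appendix.

\begin{lemma}\label{lin}
For every $K$ there is $p_K\ge2$ with the following property. Let $p\ge p_K$, $I=[u,v]$, $r\le u$ and $\|b\|_{\BMO}\le K$. If a real process $y$ satisfies $dy=-(b\cdot z+f)ds+z\,d\bB$ on $I$, then
\[
\Big\|\sup_I|y|+\Big(\int_I|z|^2ds\Big)^{1/2}\Big\|_{p,r}\le C_{K,p}\Big\||y(v)|+\int_I|f|ds\Big\|_{p,r},
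\]
provided that the left side is a.s.\ finite.
\end{lemma}

We also use the following result \cite{Ko,BH}. Consider a scalar BSDE in a Brownian filtration, with terminal value bounded by $L$ and generator $f$ satisfying
\begin{equation}\label{scalar}
|f(s,z)|\le\ell(s)+a(s)+L|z|^2,\qquad |f(s,z)-f(s,z')|\le C(1+|z|+|z'|)|z-z'|.
\end{equation}
Here $\ell\ge0$ is a process with $\int_0^T\ell\,ds\le L$, and $a\ge0$ is deterministic and bounded. Then there is a unique solution with $y$ bounded. It satisfies $|y(u)|\le2L+\int_u^Ta\,ds$, and $\|z\|_{\BMO}$ is bounded in terms of $L$ and $\int_0^Ta\,ds$.

\subsection{Relative entropy and Sanov's theorem}

Random elements $\Lambda^N$ of a space $S$ satisfy the \emph{LDP with good rate function} $\mathcal I$ if the sets $\{\mathcal I\le R\}$ are compact and, for every measurable $F\subset S$,
\[
-\inf_{F^\circ}\mathcal I\le\liminf_N\frac1N\log\PP(\Lambda^N\in F)\le\limsup_N\frac1N\log\PP(\Lambda^N\in F)\le-\inf_{\overline F}\mathcal I.
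\]
Let $H(Q)=Q[\log(dQ/dP)]$ if $Q\ll P$, and $H(Q)=\infty$ otherwise. Put $\cQ=\{Q:H(Q)<\infty\}$. For $Q\in\cQ$ and $r\in[0,T]$, define $Q^r$ by
\[
\frac{dQ^r}{dP}=\E_r\frac{dQ}{dP},\qquad\text{that is,}\qquad Q^r[f]=Q[\E_rf].
\]
Brownian martingales are continuous, so $r\mapsto Q^r$ is continuous in total variation.

Let $\cM$ be the space of Borel functions $f:\Omega\to\R$ with $P[e^{c|f|}]<\infty$ for all $c>0$. Every $Q\in\cQ$ integrates every $f\in\cM$. A \emph{neighborhood} of $Q$ will always mean a set
\[
V=\{Q':|Q'[f_k]-Q[f_k]|<\eta,\ 1\le k\le l\},\qquad f_k\in\cM,\quad\eta>0.
\]
The strong form of Sanov's theorem, due to Eichelsbacher and Schmock \cite{ES} (see also \cite{LN}), concerns the probability measures that integrate $\cM$, with the topology generated by these sets. It states that $\lambda^N$ satisfies the LDP in this space with good rate function $H$.

We say that nonnegative random variables $\eta_N$ on $\Omega^N$ \emph{vanish near} $Q\in\cQ$ if, for every $\e>0$, there is a neighborhood $V$ of $Q$ such that $\eta_N\le\e$ a.s.\ on $\{\lambda^N\in V\}$ for all large $N$. Finite sums of such sequences also vanish near $Q$.

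\begin{lemma}\label{push}
Let $F$ be a Borel map from $\Omega$ to a Polish metric space $(S,d)$, with $d(F,o)\in\cM$ for some $o\in S$. Then $\cW_1(\lambda^N\circ F^{-1},Q\circ F^{-1})$ vanishes near every $Q\in\cQ$. If $S$ is a Banach space, so does $\|\lambda^N[F]-Q[F]\|$.
\end{lemma}

\begin{proof}
Choose $F'$ with finitely many values such that $Q[d(F,F')]<\e$. Use as test functions $d(F,F')$ and the indicators of the level sets of $F'$. On a small enough neighborhood, the triangle inequality bounds the distance by $3\e$. The distance between barycenters is at most $\cW_1$.
\end{proof}

The next lemma is a local version of the extended contraction principle \cite[Section 4.2]{DZ}. It is proved in the appendix.

\begin{lemma}\label{crit}
Let $\Lambda^N$ be random elements of a metric space $(S,d)$, defined on $\Omega^N$, and let $\Gamma:\cQ\to S$. Suppose that for all $Q\in\cQ$ and $\e,R>0$ there is a neighborhood $V$ of $Q$ such that
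\begin{equation}\label{local}
\PP\big(\lambda^N\in V,\ d(\Lambda^N,\Gamma(Q))>\e\big)\le e^{-RN}\quad\text{for all large }N.
\end{equation}
Then $\Lambda^N$ satisfies the LDP with good rate function $\mathcal I(x)=\inf\{H(Q):\Gamma(Q)=x\}$.
\end{lemma}

\section{Solvability of the Restarted Equations}

Write $x=(y,z)\in\XX$. Let $z^k$ be the $k$-th row of $z$, and let $\mu$ be the $y$-marginal of $m\in\cP_q(\XX)$. The data $\psi(t,\omega)$ and $g(t,s,\omega,x,m)$, $0\le t\le s\le T$, are Borel and $\R^n$-valued, and $g$ depends on $\omega$ only through $\omega|_{[0,s]}$. \emph{Throughout the paper, one of the following two assumptions is in force.} The inequalities are required for all values of the arguments.

\begin{assumption}[Linear growth case]\label{A1}
There are $q\in[1,2]$, $L>0$ and a function $\Theta\ge1$ with $\Theta^q\in\cM$ such that
\begin{gather*}
|\psi(t,\omega)|+\int_t^T|g(t,s,\omega,0,\delta_0)|ds\le\Theta(\omega),\\
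|g(t,s,\omega,x,m)-g(t,s,\omega,\bar x,\bar m)|\le L\big(|x-\bar x|+\cW_q(m,\bar m)\big).
\end{gather*}
\end{assumption}

\begin{assumption}[Quadratic growth case]\label{A2}
Here $q=2$ and $\Theta=1$. There are $L>0$, a nondecreasing function $\phi$ and nonnegative progressively measurable processes $\ell(t,\cdot)$ with $\int_t^T\ell(t,s)ds\le L$ such that $|\psi|\le L$ and, for $1\le k\le n$,
\begin{gather*}
|g^k(t,s,\omega,x,m)|\le\ell(t,s)+L\big(|y|+\cW_2(\mu,\delta_0)+|z^k|^2\big),\\
|g^k(t,s,\omega,x,m)-g^k(t,s,\omega,\bar x,\bar m)|\le\phi(M)\big(|x-\bar x|+\cW_2(m,\bar m)+(|z^k|+|\bar z^k|)|z^k-\bar z^k|\big),
\end{gather*}
where $M=|y|\vee|\bar y|\vee\cW_2(\mu,\delta_0)\vee\cW_2(\bar\mu,\delta_0)$.
\end{assumption}

For $q<2$, Assumption \ref{A1} allows data with Gaussian tails. For $n=1$, Assumption \ref{A2} includes the generators of \cite[Assumption 2]{HHW}. The quadratic particle results of that paper require in addition that $g$ does not depend on the law of $Z$. We do not need this restriction.

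\subsection{Stability and solvability}

We treat three types of equations together. Take a filtered probability space with a Brownian motion $\bB=(B^1,\dots,B^N)$ and adapted processes $\xi^1,\dots,\xi^N$ with paths in $\Omega$. Except in Lemma \ref{chain}, this is the canonical space and $\xi^i=B^i=W^i$. For a starting time $r$, every $t\in[0,T]$ and $t\vee r\le u\le T$, consider
\begin{equation}\label{gen}
\cY^i(t,u)=\psi(t,\xi^i)+\epsilon^i(t)+\int_u^T\Big(g\big(t,s,\xi^i,X^i(t,s),\fm(t,s)\big)+e^i(t,s)\Big)ds-\int_u^TZ^i(t,s)d\bB(s).
\end{equation}
Here $Z^i=(Z^{i,j})_{j\le N}$, $Y^i(s)=\cY^i(s,s)$ and $X^i(t,s)=(Y^i(s),Z^{i,i}(t,s))$. The terms $\epsilon^i,e^i$ are \emph{errors}, equal to zero unless stated otherwise. Put $c_0=2L\sqrt n$ and $y_*(u)=c_0e^{c_0(T-u)}$. The three types are:
\begin{enumerate}
\item[(P)] \emph{Particles:} $\fm(t,s)=\frac1N\sum_i\delta_{X^i(t,s)}$. For $r=0$ this is \eqref{PS}, parameterized by $t$.
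\item[(F)] \emph{Frozen:} $\fm$ is a given deterministic Borel flow with $\sup_t\int_t^T\cW_q(\fm(t,s),\delta_0)ds<\infty$. Under Assumption \ref{A2}, we also require that $\fm(t,s)$ is carried by $\{|y|\le y_*(s)\}$.
\item[(R)] \emph{Restarted:} $N=1$, $Q\in\cQ$ is given, and $\fm(t,s)=Q^r\circ X(t,s)^{-1}$.
\end{enumerate}

The exponent $p\ge2$ will be fixed in the next proof. For a family $\eta=(\eta^i)$ of random variables, set
\[
\nn{\eta}=\begin{cases}
\max_i\|\eta^i\|_{p,r}\quad\text{or}\quad\big(\frac1N\sum_i\|\eta^i\|_{p,r}^2\big)^{1/2}&\text{in types (P) and (F)},\\[3pt]
\big(\frac12(P+Q)\big[\|\eta\|_{p,r}^q\big]\big)^{1/q}&\text{in type (R)}.
\end{cases}
\]
Either choice may be used in the first line. A single random variable is identified with the constant family. For an interval $I\subset[t,T]$, put
\[
S^i_I(t)=\sup_{u\in I}|\cY^i(t,u)|+\Big(\int_I|Z^i(t,s)|^2ds\Big)^{1/2},\qquad S^i_r(t)=S^i_{[t\vee r,T]}(t).
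\]
The prefix $\delta$ indicates the difference of two solutions, and $\delta S$ is the above quantity computed for that difference.

A solution is \emph{admissible} if $\nn{S_r(t)}+\int_0^T\nn{S_r(s)}ds<\infty$ a.s.\ for every $t$. Under Assumption \ref{A2} we also require
\begin{equation}\label{adm}
|\cY^i(t,u)|\le y_*(u),\qquad\|Z^i(t,\cdot)\|_{\BMO}\le K_0,
\end{equation}
where $K_0$ is $\sqrt n$ times the BMO bound for \eqref{scalar} with $a=2Ly_*$.

\begin{lemma}\label{stab}
There are $p\ge2$ and $C$, depending only on $n,T,L,\phi$, with the following property. Consider two admissible solutions of the same equation \eqref{gen}, one without errors and one with errors $(\epsilon,e)$. Then, for every $t$,
\[
\nn{\delta S_r(t)}\le C\hat a(t)\quad\text{a.s.},\qquad\text{where}\quad a(t)=\nn{|\epsilon(t)|+\int_{t\vee r}^T|e(t,s)|ds}.
\]
The same statement holds with $2p$ in place of $p$.
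\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The measure argument.} Since $q\le2$, two applications of H\"older's inequality give, for any probability measure $\nu$,
\begin{equation}\label{hold}
\int_I\|\zeta(s)\|_{L^q(\nu)}ds\le|I|^{1/2}\Big\|\Big(\int_I|\zeta(s)|^2ds\Big)^{1/2}\Big\|_{L^q(\nu)}.
\end{equation}
In type (R) take $\nu=Q^r$, and note that $\|\eta\|_{L^q(Q^r)}\le2\nn{\eta}$. In type (P) take for $\nu$ the uniform measure on $\{1,\dots,N\}$, and use Minkowski's inequality
\begin{equation}\label{mink}
\Big\|\Big(\frac1N\sum_i|\eta^i|^q\Big)^{1/q}\Big\|_{p,r}\le\Big(\frac1N\sum_i\|\eta^i\|^q_{p,r}\Big)^{1/q}\le\nn{\eta}.
\end{equation}
In all three types, the flows $\fm,\bar\fm$ attached to any two families of processes therefore satisfy, for $I\subset[t\vee r,T]$,
\begin{equation}\label{meas}
\nn{\int_I\cW_q(\fm(t,s),\bar\fm(t,s))ds}\le2\int_I\nn{\delta Y(s)}ds+2|I|^{1/2}\nn{\delta S_I(t)}.
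\end{equation}

\textbf{Step 2.} \emph{The estimate.} For component $k$ of particle $i$, the difference of the two drifts can be written as $b\cdot(\delta Z^{i,i})^k+f$, with
\[
|f|\le C\big(|\delta X^i|+\cW_q(\fm,\bar\fm)\big)+|e^i|.
\]
Here $|b|\le L$ under Assumption \ref{A1}, and $|b|\le\phi(y_*(0))(1+|Z^{i}|+|\bar Z^{i}|)$ under Assumption \ref{A2}. These bounds and \eqref{adm} give $\|b\|_{\BMO}\le K$, with $K$ independent of $N,r,t,Q$. We fix $p=p_K$.

Divide $[t\vee r,T]$ into at most $\lceil T/h\rceil$ intervals of length at most $h$. If $I$ is one of them and $v$ is its right endpoint, Lemma \ref{lin} and \eqref{meas} yield
\[
\nn{\delta S_I(t)}\le C\Big(\nn{\delta\cY(t,v)}+h^{1/2}\nn{\delta S_I(t)}+\int_I\nn{\delta Y(s)}ds+a(t)\Big).
\]
Choose $h$ with $Ch^{1/2}\le1/2$ and absorb the second term. Now proceed backwards from $T$, where $|\delta\cY^i(t,T)|=|\epsilon^i(t)|$. Since $|\delta Y^i(s)|\le\delta S^i_r(s)$ for $s\ge r$, we obtain
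\[
\nn{\delta S_r(t)}\le C\Big(a(t)+\int_t^T\nn{\delta S_r(s)}ds\Big).
\]
Gronwall's inequality gives the claim. The proof for $2p$ is identical.
\end{proof}

Put $\Theta_*=\sup_u\|\Theta\|_{2p,u}$. Then
\[
\Theta_*^q\in\cM.
\]
Indeed, given $c>0$, the function $x\mapsto\exp\big(c(c'+x)^{q/(2p)}\big)$ is convex on $[0,\infty)$ for large $c'$. Apply the conditional Jensen inequality to it and then Doob's $L^2$ inequality.

\begin{proposition}\label{exist}
On the canonical space, the equations of types {\rm(P)} and {\rm(F)} with $r=0$, and of type {\rm(R)} with any $r$, have unique admissible solutions. They satisfy $\sup_t\nn{S_r(t)}<\infty$ for both exponents $p$ and $2p$.
\end{proposition}

The proof is a Picard iteration, given in the appendix. The solutions of types (P) and (F) remain admissible for every later starting time, because their moments are bounded in $t$. We denote the solution of type (P) by $(\cY^{N,i},Z^{N,i})$. Solutions with $r=0$ are extended by $\cY(t,u)=\cY(t,t)$ and $Z(t,u)=0$ for $u<t$. In this way $\cY^{N,i}$ and $Z^{N,i,i}$ become random elements of $\YY$ and $\ZZ$.

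\subsection{The diagonal of the restarted solutions}

Fix $Q\in\cQ$. From now on constants may depend on $Q$ and the data, but not on $N$ or on time parameters.

Let $m^r(t,s)$, $s\ge t\vee r$, be the flow of the solution of type (R), and put $m^r(t,s)=\delta_0$ for $t\le s<r$. Let $(\cY^r,Z^r)$ be the solution of type (F) with $N=1$, flow $m^r$ and starting time $0$. By Lemma \ref{stab}, it extends the solution of type (R). Its associated quantities are denoted by $Y^r,X^r,S^r$. Define
\[
m^r_u(t,s)=Q^u\circ X^r(t,s)^{-1},\qquad s\ge t\vee u.
\]
Thus $m^r_r(t,s)=m^r(t,s)$ for $s\ge t\vee r$.

\begin{lemma}\label{bounds}
For all $r,u,t$ and all intervals $I\subset[t\vee u,T]$,
\begin{equation}\label{apriori}
\|S^r_u(t)\|_{2p,u}\le C\Theta_*,\qquad\int_I\cW_q(m_u^r(t,s),\delta_0)ds\le C|I|^{1/2}.
\end{equation}
Moreover, the variable
\[
R^r_K(t)=\sup_u\E_u\int_{t\vee u}^T|X^r(t,s)|^q\one_{\{|X^r(t,s)|>K\}}ds
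\]
is at most $C\Theta_*^q$ and decreases a.s.\ to $0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Under Assumption \ref{A2}, the first bound follows from \eqref{adm} and the energy inequality. Under Assumption \ref{A1}, the zero process solves the equation of type (R) with errors $-\psi$ and $-g(t,s,W,0,\delta_0)$. Lemma \ref{stab} and \eqref{meas} give
\[
\int_t^T\cW_q(m^r(t,s),\delta_0)ds\le C\big((P+Q)[\Theta_*^q]\big)^{1/q}.
\]
A second comparison with zero, in type (F) with starting time $u$, proves the first bound.

The second bound in \eqref{apriori} and the bound on $R_K^r(t)$ follow from the first, by \eqref{meas} and H\"older's inequality. Finally, $\int_t^T|X^r|^q\one_{\{|X^r|>K\}}ds\to0$ in $L^1(P)$. By Doob's maximal inequality, $R^r_K(t)\to0$ in probability, and hence a.s.\ by monotonicity.
\end{proof}

Set
\[
\rho_{r,u}(t)=\int_t^T\cW_q(m^r(t,s),m^u(t,s))ds,\qquad\varrho_j(t)=\sup_{|r-u|\le h_j}\hat\rho_{r,u}(t).
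\]
By Lemma \ref{stab} in type (F), the difference of $(\cY^r,Z^r)$ and $(\cY^u,Z^u)$ obeys the deterministic bound
\begin{equation}\label{frozen}
\|\delta S_v(t)\|_{p,v}\le C\hat\rho_{r,u}(t)\qquad\text{for every }v.
\end{equation}
Taking $v=u$ and using \eqref{meas} in type (R), we get
\begin{equation}\label{bias}
\int_{t\vee u}^T\cW_q(m^r_u,m^r)ds\le\int_{t\vee u}^T\cW_q(m^r_u,m^u_u)ds+\rho_{r,u}(t)\le C\hat\rho_{r,u}(t).
\end{equation}

\begin{proposition}\label{diag}
The functions $\varrho_j$ are uniformly bounded and tend to $0$ pointwise. There is a random element $\cY^Q$ of $\YY$, with $\|\cY^Q\|_\YY\le C\Theta_*$, such that $\cY^Q(t,\cdot)$ is continuous, is constant on $[0,t]$, and satisfies
\[
\cY^Q(t,u)=\cY^u(t,u)\quad P\text{-a.s., for all }t\le u.
\]
We write $Y^Q(t)=\cY^Q(t,t)=Y^t(t)$.
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{apriori}. Fix $r$, and let $b_u(t)$ be the left side of \eqref{bias}. We first show that $b_u(t)\to0$ as $u\to r$.

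If $u<r$, the times $s<r$ contribute at most $C|u-r|^{1/2}$, by \eqref{apriori}. For the remaining times, \eqref{part} gives
\[
\int_{t\vee u\vee r}^T\cW_q^q(m^r_u,m^r_r)ds\le C\Big(\eta^q+K^q\|Q^u-Q^r\|_{\rm TV}+Q[R^r_K(t)]\Big).
\]
Let $u\to r$, then $K\to\infty$ and $\eta\to0$. This proves $b_u(t)\to0$. Since $b_u$ is uniformly bounded, also $\hat b_u(t)\to0$.

The pair $(\cY^r,Z^r)$ solves the equation of type (R) with starting time $u$, up to an error $|e|\le C\cW_q(m^r_u,m^r)$. It is admissible by \eqref{apriori}. Lemma \ref{stab} and \eqref{meas} give $\int_{t\vee u}^T\cW_q(m_u^r,m^u)ds\le C\hat b_u(t)$. For $s<u$ we have $m^u=\delta_0$, and also $m^r=\delta_0$ unless $s\ge r$. Therefore
\[
\rho_{r,u}(t)\le C\big(\hat b_u(t)+|u-r|^{1/2}\big).
\]
It follows that $\hat\rho_{r,u}(t)\to0$ as $u\to r$. For fixed $t$ this is a pseudometric in $(r,u)$, so compactness of $[0,T]$ gives $\varrho_j(t)\to0$.

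By \eqref{frozen}, $\sup_v|\cY^r(t,v)-\cY^u(t,v)|\le C\hat\rho_{r,u}(t)$ a.s. Hence the processes $u\mapsto\cY^{[u]_j}(t,u)$ are a.s.\ uniformly Cauchy on $[t,T]$, and their jumps are at most $C\varrho_j(t)$. Their limit $\cY^Q(t,\cdot)$ is continuous, equals $\cY^u(t,u)$ a.s.\ at each $u$, and is bounded by $C\Theta_*$.
\end{proof}

For $Q=P$, every restarted equation is a restriction of \eqref{MF}. Thus $Y^P$ is the solution of \eqref{MF}.

\section{Particle Systems}

\subsection{Large deviations for \texorpdfstring{$Y$}{Y}}

Let $\Lambda^N=\frac1N\sum_i\delta_{(W^i,\cY^{N,i})}$ and $\Gamma(Q)=Q\circ(W,\cY^Q)^{-1}$.

\begin{theorem}\label{thY}
Let Assumption \ref{A1} or Assumption \ref{A2} hold.
\begin{enumerate}
\item[\rm(i)] For every $Q\in\cQ$, the quantity $\max_{i\le N}\|\cY^{N,i}-\cY^Q(W^i)\|_\YY$ vanishes near $Q$.
\item[\rm(ii)] The sequence $\Lambda^N$ satisfies the LDP in $(\cP_1(\Omega\times\YY),\cW_1)$ with the good rate function
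\begin{equation}\label{rate}
\mathcal I(\Lambda)=\begin{cases}H(Q)&\text{if }\Lambda=\Gamma(Q)\text{ for some }Q\in\cQ,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Since $Y^{N,i}=\cY^{N,i}(\cdot,0)$, the contraction principle gives the LDP for $\frac1N\sum_i\delta_{Y^{N,i}}$ in $\cP_1(L^2(0,T;\R^n))$, with rate function
\[
\mu\longmapsto\inf\{H(Q):Q\circ(Y^Q)^{-1}=\mu\}.
\]
For BSDEs we also have $Y^{N,i}=\cY^{N,i}(0,\cdot)$, so this LDP holds in $\cP_1(C([0,T];\R^n))$.

The proof uses a conditional law of large numbers. For fixed $Q$ and $r$, put
\[
\bar m^N(t,s)=\frac1N\sum_i\delta_{X^r(t,s,W^i)},\qquad
\Sigma^r_N(t)=\sup_{u\in D}\Big\|\int_{t\vee u}^T\cW_q(\bar m^N(t,s),m^r_u(t,s))ds\Big\|_{p,u}.
\]

\begin{lemma}\label{LLN}
The quantity $\|\Sigma^r_N\|_{L^2(\pi)}$ vanishes near $Q$.
\end{lemma}

\begin{proof}
Let $U(t,u)$ be the integral in the definition of $\Sigma_N^r(t)$. By \eqref{hold}, \eqref{mink} and \eqref{apriori},
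\[
\|U(t,u)\|_{2p,u}^q\le C(\lambda^N+Q)[\Theta_*^q].
\]
The right side is bounded on a neighborhood of $Q$. By interpolation between the exponents $q$ and $2p$, it suffices to show that
\[
\eta_N=\int\sup_{u\in D}\E_u\int_{t\vee u}^T\cW_q^q(\bar m^N,m^r_u)\,ds\,\pi(dt)
\]
vanishes near $Q$.

Use the partition in \eqref{part}. For a cell $O$, let $f_O(t,s,u)=P(X^r(t,s)\in O\,|\,\sF_u)$, taken continuous in $u$ and set to zero for $s<t$. We regard $f_O$ as a bounded Borel map from $\Omega$ to the separable Banach space $\mathbb B=L^1(\pi\otimes ds;C([0,T]))$. By the definition of $Q^u$, we have $m^r_u(t,s)(O)=Q[f_O(t,s,u)]$. The variables $X^r(t,s,W^i)$ are conditionally independent given the past up to time $u$. Hence
\[
\E_u\big|\bar m^N(t,s)(O)-m^r_u(t,s)(O)\big|\le N^{-1/2}+\big|(\lambda^N-Q)[f_O(t,s,u)]\big|.
\]
With $R_K=\int R^r_K(t)\pi(dt)\in\cM$, it follows that
\[
\eta_N\le C\Big(\eta^q+(\lambda^N+Q)[R_K]+K^q\sum_O\big(N^{-1/2}+\|(\lambda^N-Q)[f_O]\|_{\mathbb B}\big)\Big).
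\]
Choose $\eta$ small, and choose $K$ so that $Q[R_K]$ is small, using Lemma \ref{bounds}. Then apply Lemma \ref{push} to $R_K$ and to the finitely many maps $f_O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thY}]
Fix $r$. Let $\bar Z^{r,i}$ be the row whose $i$-th block is $Z^r(W^i)$ and whose other blocks vanish. The family $(\cY^r(W^i),\bar Z^{r,i})_{i\le N}$ solves the equation of type (P) with errors $\epsilon^i=0$ and $|e^i|\le C\cW_q(\bar m^N,m^r)$.

Compare this family with the particle system by Lemma \ref{stab}, with starting time $u\in D$ and the maximum norm. In view of \eqref{bias},
\begin{equation}\label{key}
\max_i\|\delta S^i_u(t)\|_{p,u}\le C\big(\hat\Sigma^r_N(t)+\hat\rho_{r,u}(t)\big).
\end{equation}
For $u\ge t$, adaptedness shows that the left side dominates $|\cY^{N,i}(t,u)-\cY^r(t,u,W^i)|$. Take $r=[u]_j$. By \eqref{frozen}, Proposition \ref{diag} and continuity in $u$,
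\[
\max_i\sup_u|\cY^{N,i}(t,u)-\cY^Q(t,u,W^i)|\le C\Big(\varrho_j(t)+\sum_{r\in D_j}\hat\Sigma^r_N(t)\Big).
\]
Take the norm in $L^2(\pi)$. The first term is small for large $j$. For fixed $j$, the second vanishes near $Q$ by Lemma \ref{LLN}. This proves (i).

The norm of $F=(W,\cY^Q)$ belongs to $\cM$. By (i) and Lemma \ref{push}, $\cW_1(\Lambda^N,\Gamma(Q))$ vanishes near $Q$, so Lemma \ref{crit} applies. The first marginal of $\Gamma(Q)$ is $Q$. Hence $\Gamma$ is injective and the rate function is \eqref{rate}.
\end{proof}

\begin{example}\label{ex}
Take $n=d=q=1$, $\psi=W(T)$ and $g=\int y\,\mu(dy)$. Then $Y^r(s)=W(s)+(e^{T-s}-1)Q[W(r)]$ for $s\ge r$, and so
\[
Y^Q(t)=W(t)+(e^{T-t}-1)Q[W(t)].
\]
This agrees with the explicit solution $Y^{N,i}(t)=W^i(t)+(e^{T-t}-1)\lambda^N[W(t)]$. Computing the law in \eqref{MF} under $Q$ would give instead $W(t)+\int_t^Te^{s-t}Q[W(s)]ds$. That process is in general nonzero at $t=0$, whereas $Y^{N,i}(0)=0$.
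\end{example}

\subsection{Large deviations for \texorpdfstring{$(Y,Z)$}{(Y,Z)}}

A \emph{modulus} is a continuous nondecreasing function $\varpi$ on $[0,\infty)$ that vanishes exactly at $0$ and for which $\varpi(x)/x$ is nonincreasing. The data \emph{have modulus} $\varpi$ if, for all values of the arguments,
\begin{equation}\label{mod}
|\psi(t,\omega)-\psi(t,\omega')|+|g(t,s,\omega,x,m)-g(t,s,\omega',x,m)|\le L\varpi(\|\omega-\omega'\|).
\end{equation}
We equip $\Omega\times\YY\times\ZZ$ with the distance $\|\omega-\omega'\|+\|y-y'\|_\YY+1\wedge\|z-z'\|_\ZZ$, and put
\[
Z^{Q,j}(t,s)=Z^{[s]_j}(t,s).
\]

\begin{theorem}\label{thZ}
Let Assumption \ref{A1} or Assumption \ref{A2} hold. Suppose that the data have a modulus $\varpi$ with
\begin{equation}\label{dini}
\int_0^1\frac{\varpi(x)}{x^{3/2}}\,dx<\infty.
\end{equation}
Then, for every $Q\in\cQ$, the sequence $Z^{Q,j}$ converges in $\ZZ$, in $Q$-probability, to a limit $Z^Q$. The empirical measures
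\[
\bar\Lambda^N=\frac1N\sum_i\delta_{(W^i,\cY^{N,i},Z^{N,i,i})}
\]
satisfy the LDP in $(\cP_1(\Omega\times\YY\times\ZZ),\cW_1)$. The good rate function is \eqref{rate}, with $\Gamma(Q)$ replaced by $\bar\Gamma(Q)=Q\circ(W,\cY^Q,Z^Q)^{-1}$.
\end{theorem}

Condition \eqref{dini} holds for $\varpi(x)=x^\alpha+x$ with $1/2<\alpha\le1$.

Estimate \eqref{key} controls the integrands only under a Brownian continuation of the past. We need to control them on a rare event itself. Let $A\subset\Omega^N$ satisfy $\PP(A)\ge e^{-RN}$, and put $\QQ=\PP(\,\cdot\,|A)$. The relative entropy of $\QQ$ with respect to $\PP$ is at most $RN$. By F\"ollmer's theorem \cite{Fo}, there is a progressively measurable $\beta=(\beta^i)$ such that $\bB=\bW-\int_0^\cdot\beta\,ds$ is a $\QQ$-Brownian motion in the canonical filtration, and $\E^\QQ\int_0^T|\beta|^2ds$ is twice that entropy. Thus
\begin{equation}\label{energy}
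\mathcal E(I):=\frac1N\sum_i\E^\QQ\int_I(1+|\beta^i|^2)ds\qquad\text{satisfies}\qquad\mathcal E([0,T])\le T+2R.
\end{equation}

Let $\bW^{(a)}=\bB+\int_0^{\cdot\wedge a}\beta\,ds$ be the path whose drift is removed after time $a$. It coincides with $\bW$ up to time $a$ and has Brownian increments afterwards. Hence, for Borel $F\ge0$,
\begin{equation}\label{shift}
\E^\QQ F(\bW^{(a)})=\E^\QQ[\E_aF]\le e^{RN}\E F,\qquad
\E^\QQ_uF(\bW^{(a)})=(\E_uF)(\bW^{(a)})\quad(u\ge a).
\end{equation}
For a family $\zeta=(\zeta^i(t,s))$, put
\[
|\zeta|_I^2=\frac1N\sum_i\E^\QQ\int\!\!\int_I|\zeta^i(t,s)|^2ds\,\pi(dt).
\]
Finally, let $\kappa_j=\sum_{l>j}\varpi(h_l)h_l^{-1/2}$. By \eqref{dini}, these numbers are finite and tend to $0$.

\begin{lemma}\label{chain}
Let $Z=(Z^i)_{i\le N}$ be the integrand of the solution of type {\rm(P)} or {\rm(F)} in Proposition \ref{exist}, regarded as a Borel function of the path. For $r\in D_j\setminus\{T\}$ and $I=[r,r+h_j)$,
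\[
|Z(\bW)-Z(\bW^{(r)})|_I^2\le C\kappa_j^2\,\mathcal E(I).
\]
The constant does not depend on $N,A,R,j,r$ or the frozen flow.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Removing the drift on one interval.} Let $b=a+h\le T$. By \eqref{shift}, the law of $\bW^{(a)}$ under $\QQ$ has a bounded density with respect to $\PP$. Approximation by step integrands therefore gives
\[
\Big(\int_u^TZ\,d\bW\Big)(\bW^{(a)})=\int_u^TZ(\bW^{(a)})\,d\bB,\qquad u\ge a.
\]
So $(\cY,Z)(\bW^{(a)})$ solves \eqref{gen} under $\QQ$, with starting time $b$, noise $\bB$ and $(\xi^i)=\bW^{(a)}$. It is admissible, because \eqref{shift} preserves finite moments and the bounds \eqref{adm}. The same holds with $\bW^{(b)}$ in place of $\bW^{(a)}$.

The $i$-th components of these two paths differ by at most $\int_a^b|\beta^i|ds$, a quantity known at time $b$. By \eqref{mod}, the first solution solves the equation of the second with errors bounded by $L\varpi(\int_a^b|\beta^i|ds)$. Since $\varpi(x)\le\varpi(h)\max(1,x/h)$,
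\[
\varpi\Big(\int_a^b|\beta^i|ds\Big)^2\le\frac{\varpi(h)^2}{h}\int_a^b(1+|\beta^i|^2)ds.
\]
Apply Lemma \ref{stab} with the quadratic mean over $i$, square, and take expectations. This gives
\begin{equation}\label{onestep}
|Z(\bW^{(b)})-Z(\bW^{(a)})|^2_{[b,T]}\le C\,\frac{\varpi(h)^2}{h}\,\mathcal E([a,b]).
\end{equation}

\textbf{Step 2.} \emph{Summation over scales.} Put $\zeta_l(t,s)=Z(t,s,\bW^{([s]_l)})$, so that $\zeta_j=Z(\bW^{(r)})$ for $s\in I$. Let $l>j$ and $a\in D_{l-1}\cap I$. The difference $\zeta_l-\zeta_{l-1}$ vanishes for $s\in[a,a+h_l)$. For $s\in[a+h_l,a+2h_l)$ it equals $Z(\bW^{(a+h_l)})-Z(\bW^{(a)})$. Summing \eqref{onestep} over $a$ yields
\[
|\zeta_l-\zeta_{l-1}|_I\le C\varpi(h_l)h_l^{-1/2}\mathcal E(I)^{1/2}.
\]

It remains to show that $|\zeta_l-Z(\bW)|_I\to0$ as $l\to\infty$, with $N$ fixed. By \eqref{shift}, the linear maps $F\mapsto F(t,s,\bW^{([s]_l)})$ and $F\mapsto F(t,s,\bW)$ have norm at most $e^{RN/2}$ from $L^2(\pi\otimes ds\otimes\PP)$ to $L^2(\pi\otimes ds\otimes\QQ)$. Suppose that $F$ is bounded, continuous and nonanticipative, meaning that it depends only on the path up to time $s$. Then $F(t,s,\bW^{([s]_l)})\to F(t,s,\bW)$, since
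\[
\sup_{v\le s}|\bW^{([s]_l)}(v)-\bW(v)|\le\int_{[s]_l}^s|\beta(v)|dv\longrightarrow0.
\]
Bounded continuous functions of $(t,s,\bW(\cdot\wedge s))$ are dense among the nonanticipative elements of $L^2(\pi\otimes ds\otimes\PP)$, and $Z$ is such an element. The required convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thZ}]
\textbf{Step 1.} \emph{An estimate on rare events.} Fix $Q$ and $j$. By Lemma \ref{LLN}, there is a neighborhood $V_j$ of $Q$ such that, for large $N$,
\[
\sum_{r\in D_j}\|\Sigma^r_N\|^2_{L^2(\pi)}\le\kappa_j^2\qquad\text{a.s.\ on }\{\lambda^N\in V_j\}.
\]
We claim that, for these $N$, every event $A\subset\{\lambda^N\in V_j\}$ with $\PP(A)\ge e^{-RN}$ satisfies
\begin{equation}\label{star}
\E[\Delta_{N,j}\,|\,A]\le C_*(1+R)\kappa_j^2,\qquad\text{where}\quad\Delta_{N,j}=\frac1N\sum_i\|Z^{N,i,i}-Z^{Q,j}(W^i)\|^2_\ZZ,
\end{equation}
and $C_*$ does not depend on $N,j,A,R$.

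Let $r\in D_j\setminus\{T\}$ and $I=[r,r+h_j)$. The family $\bar Z^r=(\bar Z^{r,i})_i$ from the proof of Theorem \ref{thY} is the integrand of type (F) with flow $m^r$. Apply Lemma \ref{chain} to $Z^N$ and to $\bar Z^r$:
\[
|(Z^N-\bar Z^r)(\bW)|_I^2\le C\kappa_j^2\mathcal E(I)+3|(Z^N-\bar Z^r)(\bW^{(r)})|_I^2.
\]
By the first identity in \eqref{shift} and by \eqref{key} with $u=r$, the last term is at most $C\,\E^\QQ\|\Sigma^r_N\|^2_{L^2(\pi)}$. Summing over $r$ and using \eqref{energy} proves \eqref{star}.

\textbf{Step 2.} \emph{Existence of $Z^Q$.} For $j'\ge j$, let $f=1\wedge\|Z^{Q,j}-Z^{Q,j'}\|_\ZZ$. Take a neighborhood $V\subset V_j\cap V_{j'}$ of $Q$ on which $|Q'[f]-Q[f]|<\kappa_j$, and put $A=\{\lambda^N\in V\}$. By Sanov's theorem, $\PP(A)\ge e^{-(H(Q)+1)N}$ for large $N$. Hence \eqref{star} gives
\[
Q[f]\le\kappa_j+\E\big[\Delta_{N,j}^{1/2}+\Delta_{N,j'}^{1/2}\,\big|\,A\big]\le C\kappa_j.
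\]
Thus $Z^{Q,j}$ is Cauchy in $Q$-probability. In particular, the measures $\bar\Gamma_j(Q)=Q\circ(W,\cY^Q,Z^{Q,j})^{-1}$ converge to $\bar\Gamma(Q)$ in $\cW_1$.

\textbf{Step 3.} \emph{The LDP.} Given $\e,R>0$, choose $j$ with
\[
C_*(1+R)\kappa_j^2<\e^2\qquad\text{and}\qquad\cW_1(\bar\Gamma_j(Q),\bar\Gamma(Q))\le\e.
\]
For large $N$, the event $A=\{\lambda^N\in V_j,\ \Delta_{N,j}>\e^2\}$ has probability less than $e^{-RN}$, since otherwise it would contradict \eqref{star}.

Apply Theorem \ref{thY}(i), and apply Lemma \ref{push} to $(W,\cY^Q,Z^{Q,j})$. We obtain a neighborhood $V\subset V_j$ such that $\cW_1(\bar\Lambda^N,\bar\Gamma(Q))\le4\e$ a.s.\ on $\{\lambda^N\in V\}\setminus A$ for large $N$. Lemma \ref{crit} completes the proof.
\end{proof}

The LDP also describes the particles conditionally on a rare event.

\begin{corollary}
Under the assumptions of Theorem \ref{thY}, the following statements hold.
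\begin{enumerate}
\item[\rm(i)] For every $\e>0$ there is $c>0$ with $\PP(\cW_1(\Lambda^N,\Gamma(P))\ge\e)\le e^{-cN}$ for large $N$.
\item[\rm(ii)] Let $F$ be closed with $\inf_F\mathcal I=\inf_{F^\circ}\mathcal I<\infty$, and let $\Gamma(Q)$ be the only minimizer of $\mathcal I$ on $F$. Then, for every $k$, the law of $(W^i,\cY^{N,i})_{i\le k}$ given $\{\Lambda^N\in F\}$ converges weakly to $\Gamma(Q)^{\otimes k}$.
\end{enumerate}
Under the assumptions of Theorem \ref{thZ}, both statements hold with the component $Z^{N,i,i}$ included.
\end{corollary}

\begin{proof}
A good rate function attains its infimum on every nonempty closed set, and $\mathcal I$ vanishes only at $\Gamma(P)$. This gives (i). In (ii), the same argument shows that removing an open ball around $\Gamma(Q)$ strictly increases the infimum over $F$. Hence $\Lambda^N\to\Gamma(Q)$ in conditional probability. By uniqueness, the particles are exchangeable under the conditional law, and \cite[Proposition I.2.2]{Sz} turns this convergence into (ii).
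\end{proof}

\subsection{Sharpness of the integral test}

Call a modulus \emph{regular} if $\varpi(x)x^{-1/2}$ is nondecreasing and $\varpi(x)x^{-2/3}$ is nonincreasing on $(0,1]$. Examples are the moduli equal to $\sqrt x\,(\log(c/x))^{-\theta}$ on $(0,1]$, with $\theta\ge0$ and $c$ large. They satisfy \eqref{dini} exactly when $\theta>1$.

\begin{theorem}\label{thC}
Let $T=d=q=2$, and let $\varpi$ be a regular modulus for which \eqref{dini} fails. There exist $n$ and bounded data with modulus $\varpi$, satisfying both Assumptions \ref{A1} and \ref{A2}, such that
\begin{equation}\label{fail}
\lim_{N\to\infty}\frac1N\log\PP\Big(\#\{i:\|Z^{N,i,i}\|_\ZZ\ge K\}\ge\frac N2\Big)=0\qquad\text{for every }K>0.
\end{equation}
The generator depends only on $(t,s,\omega,\mu)$. In particular, $\frac1N\sum_i\delta_{Z^{N,i,i}}$ satisfies no LDP with a good rate function at speed $N$, even for weak convergence of measures on $\ZZ$. If continuity in the path is not required, one can take $n=1$.
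\end{theorem}

\begin{proof}
Write $\omega=(\omega_1,\omega_2)$ and $a_l=2^l\varpi(4^{-l})$. The failure of \eqref{dini} means that $\sum_la_l=\infty$.

\textbf{Step 1.} \emph{A series of Weierstrass--Takagi type.} Let $\varphi(x)=\max(0,\min(x,1-x))$ and $\Delta_{l,k}\omega=\omega_1((k+1)4^{-l})-\omega_1(k4^{-l})$. For $x\in[0,1]$, define
\[
G(\omega,x)=\sum_{l\ge1}\varpi(4^{-l})\sum_{k=0}^{4^l-1}\varphi(4^lx-k)\tanh(2^l\Delta_{l,k}\omega).
\]
The inner sum is bounded by $1$, is $4^l$-Lipschitz in $x$ and is $2^l$-Lipschitz in $\omega$. For $0<h\le1$, regularity gives
\[
\sum_l\varpi(4^{-l})\min(1,4^lh)\le\varpi(h)\Big(\sum_{4^lh<1}(4^lh)^{1/3}+\sum_{4^lh\ge1}(4^lh)^{-1/2}\Big)\le C\varpi(h).
\]
Hence $G$ is bounded and has modulus $C\varpi$ in each variable.

\textbf{Step 2.} \emph{The data.} By regularity, $\varpi(|x-x'|)^{3/2}$ is a doubling metric on $[0,1]$. Assouad's theorem \cite{As} states that a doubling metric, raised to a power in $(0,1)$, embeds bi-Lipschitzly in a Euclidean space. So there is $\sigma:[0,1]\to\R^n$ with
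\[
C^{-1}\varpi(|x-x'|)\le|\sigma(x)-\sigma(x')|\le C\varpi(|x-x'|).
\]
Let $\chi$ be the standard normal distribution function. For the last assertion of the theorem, take instead $\varpi(x)=\sqrt x$ and $\chi=\one_{(0,\infty)}$, and let $\sigma$ be the identity on $\{0,1\}$. The rest of the proof covers both cases.

For $\mu$ carried by the range of $\sigma$, put $x(\mu)=\mu[\sigma^{-1}]$. Let $(\sigma(U),\sigma(U'))$ be a coupling of two such measures $\mu\ne\mu'$, and let $h=\E|U-U'|$. Since $\varpi(x)^2/x$ is nondecreasing,
\[
\E\,\varpi(|U-U'|)^2\ge\frac{\varpi(h/2)^2}{h/2}\,\E\big[|U-U'|\one_{\{|U-U'|\ge h/2\}}\big]\ge\varpi(h/2)^2\ge\frac{\varpi(h)^2}4.
\]
As $h\ge|x(\mu)-x(\mu')|$, the map $\mu\mapsto G(\omega,x(\mu))$ is Lipschitz for $\cW_2$, with a constant $C_1$ independent of $\omega$. Extend it to $\cP_2(\R^n)$ by
\[
\tilde G(\omega,\mu)=\|G\|_\infty\wedge\inf_{\mu'}\big\{G(\omega,x(\mu'))+C_1\cW_2(\mu,\mu')\big\},
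\]
where $\mu'$ is carried by the range of $\sigma$. This preserves the bound, the Lipschitz constant and the modulus in $\omega$. With $\mathbf e_1$ the first basis vector of $\R^n$, set
\[
\psi(t,\omega)=\one_{\{t\ge1\}}\sigma(\chi(\omega_2(1))),\qquad g(t,s,\omega,x,m)=\one_{\{t<1\le s\}}\tilde G(\omega,\mu)\mathbf e_1.
\]
These data satisfy the stated assumptions.

\textbf{Step 3.} \emph{The integrands.} For $t\ge1$ we have $Y^{N,i}(t)=\psi(t,W^i)$. For $t<1$ and $t\le u\le1$, it follows that
\[
\cY^{N,i}(t,u)=\E_uG(W^i,\Xi^N)\,\mathbf e_1,\qquad\Xi^N=\frac1N\sum_j\chi(W_2^j(1)).
\]
The first and second Brownian coordinates are independent, so the conditional expectation of each term of $G$ factorizes. Put $k_l(s)=\lfloor4^ls\rfloor$ and
\[
\theta_l(s,W)=\E_s\tanh'(2^l\Delta_{l,k_l(s)}W)\in(0,1].
\]
For $t\le s<1$, the entry of $Z^{N,i,i}(t,s)$ in the first row and column is then
\[
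\zeta^i(s)=\sum_{l\ge1}a_l\,\theta_l(s,W^i)\,\E_s\varphi\big(4^l\Xi^N-k_l(s)\big).
\]
This series converges in $L^2(ds\otimes\PP)$, because the series for $G$ converges uniformly. All its terms are nonnegative.

Fix $l_0\ge1$ and $J=[\frac12,\frac12+4^{-l_0}]$. Define
\[
U_l(W)=\int_J\theta_l(s,W)\,\varphi(4^ls-k_l(s))\,ds.
\]
For $l\ge l_0$, Brownian scaling shows that $U_l/|J|$ is the average of $4^{l-l_0}$ independent copies of a fixed random variable with values in $(0,1]$. By Chebyshev's inequality and the Borel--Cantelli lemma, $U_l$ converges a.s.\ to a positive constant. Hence $\sum_la_lU_l=\infty$ a.s.

Given $K$, choose $M$ such that $U=\sum_{l\le M}a_lU_l$ satisfies $P(U>K+1)>3/4$. Drop the terms with $l>M$ in $\zeta^i$ and use that $\varphi$ is Lipschitz. This gives
\begin{equation}\label{lower}
\int_J\zeta^i(s)ds\ge U(W^i)-C_M\int_J\E_s|\Xi^N-s|\,ds.
\end{equation}

\textbf{Step 4.} \emph{A deviation of small cost.} The function $\gamma(b)=\E\chi(W_2(1)+b)$ is a smooth increasing diffeomorphism from $\R$ onto $(0,1)$, with $\gamma(0)=1/2$. Let $b(s)=\gamma^{-1}(s)$ on $J$, and extend $b$ continuously by constants to $[0,2]$. Let $Q$ be the law of $(W_1,W_2+b)$. Then
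\[
H(Q)=\frac12\int_J|b'(s)|^2ds\le C4^{-l_0},
\]
with an absolute constant $C$.

Put $f(s)=\E_s\chi(W_2(1))$. For $s\in J$ we have $Q[f(s)]=\gamma(b(s))=s$. By conditional independence,
\[
\int_J\E_s|\Xi^N-s|\,ds\le N^{-1/2}+\|(\lambda^N-Q)[f]\|_{L^1(J)},
\]
which vanishes near $Q$ by Lemma \ref{push}. Also $Q(U>K+1)>3/4$, since $U$ depends only on $\omega_1$.

By \eqref{lower}, there is thus a neighborhood $V$ of $Q$ such that, for large $N$, at least half of the particles satisfy $\int_J\zeta^ids\ge K$ a.s.\ on $\{\lambda^N\in V\}$. For these particles $\|Z^{N,i,i}\|_\ZZ\ge K$, because $|J|\le1\le\pi([0,\frac12])$. Sanov's theorem shows that the lower limit in \eqref{fail} is at least $-C4^{-l_0}$. Letting $l_0\to\infty$ proves \eqref{fail}.

Finally, the sets $F_K=\{\nu:\nu(\|z\|_\ZZ\ge K)\ge1/2\}$ are weakly closed and decrease to the empty set. The infimum of a good rate function over $F_K$ tends to infinity with $K$. The large deviation upper bound would then contradict \eqref{fail}.
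\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lin}}

We may multiply $(y,z,f)$ by the indicator of any event known at time $r$. It is therefore enough to prove the unconditional estimate when both sides are finite. Put $\eta=|y(v)|+\int_I|f|ds$ and $y^*(s)=\sup_{[u,s]}|y|$.

By Girsanov's theorem and the reverse H\"older inequality, there is $p_0\in(1,\infty)$, depending only on $K$, such that $|y(s)|\le C(\E_s\eta^{p_0})^{1/p_0}$ whenever $y^*(v)+\eta\in L^{p_0}$. Set $p_K=p_0+1$. For $p\ge p_K$, Doob's inequality gives $\|y^*(v)\|_p\le C\|\eta\|_p$.

Let $A(s)=\int_u^s(y^*)^2|b|^2ds'$. For a stopping time $\tau$ with values in $I$, integration by parts gives
\[
\E_\tau[A(v)-A(\tau)]=\E_\tau\Big[y^*(\tau)^2\int_\tau^v|b|^2ds+\int_\tau^v\E_s\Big(\int_s^v|b|^2ds'\Big)d\big(y^*(s)^2\big)\Big]\le K^2\E_\tau y^*(v)^2.
\]
The Garsia--Neveu lemma yields $\|A(v)\|_{p/2}\le C\|y^*(v)\|_p^2$. By It\^o's formula and Young's inequality,
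\[
\frac12\int_I|z|^2ds\le|y(v)|^2+2y^*(v)\int_I|f|ds+2A(v)+2\Big|\int_Iyz\,d\bB\Big|.
\]
Take the norm in $L^{p/2}$. By the Burkholder--Davis--Gundy inequality, the last term contributes at most $C\|y^*(v)\|_p\|(\int_I|z|^2ds)^{1/2}\|_p$. Another application of Young's inequality proves the estimate for $z$. \qed

\subsection{Proof of Lemma \ref{crit}}

\emph{Lower bound.} Let $O$ be open and $\Gamma(Q)\in O$. Choose $\e<d(\Gamma(Q),O^c)$, $R>H(Q)$ and $V$ as in \eqref{local}. Then $\PP(\Lambda^N\in O)\ge\PP(\lambda^N\in V)-e^{-RN}$ for large $N$. Sanov's theorem gives the lower bound $-H(Q)$.

\emph{Upper bound.} Let $F$ be closed and $0<R<\inf_F\mathcal I$. For each $Q$ with $H(Q)\le R$, choose $\e<d(\Gamma(Q),F)$ and a neighborhood $V_Q$ as in \eqref{local}. Finitely many of these neighborhoods cover the compact set $\{H\le R\}$. Let $k$ be their number and $V$ their union. For large $N$,
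\[
\PP(\Lambda^N\in F)\le\PP(\lambda^N\notin V)+ke^{-RN}.
\]
Sanov's theorem gives the upper bound $-R$.

\emph{Compact level sets.} Let $H(Q)\le R$, and take $V$ from \eqref{local} for $(Q,\e,R+1)$. For $Q'\in V$ with $H(Q')\le R$, take $V'$ for $(Q',\e,R+1)$. By Sanov's theorem, $\PP(\lambda^N\in V\cap V')>2e^{-(R+1)N}$ for large $N$. Hence, with positive probability, $\Lambda^N$ lies within $\e$ of both $\Gamma(Q)$ and $\Gamma(Q')$. So $d(\Gamma(Q),\Gamma(Q'))\le2\e$.

Thus $\Gamma$ is continuous on every level set of $H$, and $\{\mathcal I\le R\}=\bigcap_{R'>R}\Gamma(\{H\le R'\})$ is compact. \qed

\subsection{Proof of Proposition \ref{exist}}

Uniqueness follows from Lemma \ref{stab}. For existence, we iterate the following map, starting from zero. Given $(\cY,Z)$ with flow $\fm$, solve for each $t,i,k$ the scalar BSDE on $[t\vee r,T]$ with terminal value $\psi^k(t,W^i)$ and generator
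\[
(\zeta^1,\dots,\zeta^N)\longmapsto g^k\big(t,s,W^i,Y^i(s),Z^{i,i}(t,s;\zeta^i),\fm(t,s)\big).
\]
Here $Z^{i,i}(t,s;\zeta^i)$ is $Z^{i,i}(t,s)$ with its $k$-th row replaced by $\zeta^i\in\R^d$.

Under Assumption \ref{A1}, these BSDEs are Lipschitz. Since $\nn{\Theta}<\infty$, Lemma \ref{lin} and \eqref{meas} show that $\sup_t\nn{S_r(t)}$ is finite for each iterate.

Under Assumption \ref{A2}, if the input satisfies \eqref{adm}, then the generators satisfy \eqref{scalar} with $a=2Ly_*$. The output again satisfies \eqref{adm}, because
\[
\sqrt n\Big(2L+2L\int_u^Ty_*(s)ds\Big)=y_*(u).
\]

Divide $[r,T]$ into consecutive intervals $I_1,\dots,I_J$ of length at most $h$. For two successive iterates, put $d_j=\sup_t\nn{\delta S_{I_j\cap[t,T]}(t)}$, where an empty interval contributes zero. Let $d_j'$ be the same quantity for the next pair. Linearize as in Lemma \ref{stab}. The coefficient $b$ obeys the same bounds, and $f$ is now controlled by the difference of the inputs. The terminal values agree, so Lemma \ref{lin} and \eqref{meas} give
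\[
d_j'\le Ch^{1/2}\sum_{l\ge j}d_l,
\]
with $C$ independent of $h$. Choose $h$ with $Ch^{1/2}\le1/2$. The matrix on the right is triangular with spectral radius at most $1/2$. Hence the iterates converge geometrically in the norm $\sup_t\nn{S_r(t)}$. The same argument applies with $2p$.

The bounds \eqref{adm} pass to the limit by Fatou's lemma. By the continuity assumptions on $g$, \eqref{meas} and the Cauchy--Schwarz inequality, the integrals in \eqref{gen} converge in probability. The limit is therefore an admissible solution. \qed

\section{Conclusions}

Backward particle systems with Lipschitz or quadratic generators satisfy a large deviation principle. The rate function is determined by a family of restarted mean-field equations, since at each instant the particles expect the deviation to stop. For $Y$, measurability of the data in the path is sufficient. For $Z$, the integral test \eqref{dini} is sufficient, and it cannot be weakened among regular moduli.

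Two situations are not covered. One is a quadratic generator that is also unbounded in the law of $Z$, as in \cite[Assumption 3]{HHW}. The other is a generator that contains the off-diagonal integrands $Z^{N,i,j}$, as in closed-loop Nash systems. In both cases the missing ingredient is a stability estimate that is uniform in $N$.

\begin{thebibliography}{99}\small

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem{BH} P. Briand and Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions, \emph{Probab. Theory Related Fields} 141 (2008), 543--567.

\bibitem{BDLP} R. Buckdahn, B. Djehiche, J. Li and S. Peng, Mean-field backward stochastic differential equations: a limit approach, \emph{Ann. Probab.} 37 (2009), 1524--1565.

\bibitem{BDF} A. Budhiraja, P. Dupuis and M. Fischer, Large deviation properties of weakly interacting processes via weak convergence methods, \emph{Ann. Probab.} 40 (2012), 74--102.

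\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

\bibitem{DG} D. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987), 247--308.

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan, From the master equation to mean field game limit theory: large deviations and concentration of measure, \emph{Ann. Probab.} 48 (2020), 211--263.

\bibitem{DT} F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, \emph{Probab. Theory Related Fields} 146 (2010), 291--336.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{ES} P. Eichelsbacher and U. Schmock, Large deviations of $U$-empirical measures in strong topologies and applications, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 779--797.

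\bibitem{Fo} H. F\"ollmer, Time reversal on Wiener space, in \emph{Lecture Notes in Math.} 1158, Springer, 1986, 119--129.

\bibitem{GHW} S. Gao, Y. Hu and J. Wen, Sharp propagation of chaos for mean-field backward stochastic differential equations, arXiv:2609.15798.

\bibitem{HHTW} T. Hao, Y. Hu, S. Tang and J. Wen, Mean-field backward stochastic differential equations and nonlocal PDEs with quadratic growth, arXiv:2211.05676.

\bibitem{HHW} T. Hao, Y. Hu and J. Wen, Mean-field backward stochastic Volterra integral equations: well-posedness and related particle systems, arXiv:2511.07173.

\bibitem{HP} C. Hern\'andez and D. Possama\"{\i}, A unified approach to well-posedness of type-I backward stochastic Volterra integral equations, \emph{Electron. J. Probab.} 26 (2021).

\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

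\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{LT} M. Lauri\`ere and L. Tangpi, Backward propagation of chaos, \emph{Electron. J. Probab.} 27 (2022).

\bibitem{LN} C. L\'eonard and J. Najim, An extension of Sanov's theorem: application to the Gibbs conditioning principle, \emph{Bernoulli} 8 (2002), 721--743.

\bibitem{Lin} J. Lin, Adapted solution of a backward stochastic nonlinear Volterra integral equation, \emph{Stoch. Anal. Appl.} 20 (2002), 165--183.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{SWY} Y. Shi, J. Wen and Z. Yang, Large deviation principle for backward stochastic differential equations with a stochastic Lipschitz condition on $z$, arXiv:2209.09766.

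\bibitem{SY} C. Stricker and M. Yor, Calcul stochastique d\'ependant d'un param\`etre, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 109--133.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in \emph{Lecture Notes in Math.} 1464, Springer, 1991, 165--251.

\bibitem{Ta} H. Tanaka, Limit theorems for certain diffusion processes with interaction, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 469--488.

\bibitem{WSY} H. Wang, J. Sun and J. Yong, Recursive utility processes, dynamic risk measures and quadratic backward stochastic Volterra integral equations, \emph{Appl. Math. Optim.} 84 (2021), 145--190.

\bibitem{Yo} J. Yong, Well-posedness and regularity of backward stochastic Volterra integral equations, \emph{Probab. Theory Related Fields} 142 (2008), 21--77.

\end{thebibliography}

\end{document}
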